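\documentclass{amsart}
\usepackage{amsmath,amsfonts,tikz}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\begin{document}
\title[Perfect matchings for rank-two cluster algebras]{Perfect matchings for rank-two cluster algebras of every type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 05C70}

\begin{abstract}
The terms of the $(b,c)$-recurrence, which are the cluster variables of a rank-two cluster algebra, are Laurent polynomials in the two initial terms. For $bc=4$, Musiker and Propp wrote them as sums over perfect matchings of planar graphs, and asked for suitable graphs when $bc>4$. We construct planar graphs with monomial edge weights for all $b$ and $c$. A cluster variable whose denominator has degree $d$ receives a graph with fewer than $19d$ edges, and every graph that serves this purpose has at least $d/2$ edges. For $bc>4$, a variant uses only the weights $1,x_1,x_2$ and has $O(d\log d)$ edges. The construction also applies to the bipartite belt of a large class of cluster algebras of arbitrary rank.
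\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix positive integers $b$ and $c$, and put $r_n=b$ for $n$ even and $r_n=c$ for $n$ odd. Starting from indeterminates $x_1,x_2$, the \emph{$(b,c)$-recurrence}
\[ x_{n+1}x_{n-1}=x_n^{r_n}+1 \]
defines a rational function $x_n$ for every integer $n$. Fomin and Zelevinsky \cite{FZ1} proved that each $x_n$ is a Laurent polynomial. Reversing the sequence exchanges the two parameters:
\begin{equation}\label{reverse}
x_{3-n}^{(b,c)}(x_1,x_2)=x_n^{(c,b)}(x_2,x_1).
\end{equation}

For $bc=1,2,3$ the sequence has period $5,6,8$ respectively. In the affine cases $bc=4$, Sherman and Zelevinsky \cite{SZ} proved that the coefficients are positive, and Musiker and Propp \cite{MP} showed that they count perfect matchings of explicit planar graphs. The first open problem in \cite{MP} is to find graphs for the wild cases $bc>4$.

Much has since been learned about these cases. Positive formulas in terms of Dyck paths were found by Lee and Schiffler \cite{LS1} for $b=c$, by Rupel \cite{R1} for all $b,c$, and by Lee, Li and Zelevinsky \cite{LLZ} for the whole greedy basis; see also \cite{Bu,R2}. Rupel and Weist \cite{RW} explained the compatible pairs of \cite{LLZ} by cell decompositions of quiver Grassmannians. Positivity is now known in every rank \cite{LS2,GHKK}. Matching formulas have been found for classical types \cite{Mu}, for surfaces \cite{MSW1}, and for certain variables attached to plane bipartite graphs \cite{MMSV}, and the compatible pairs of the $(2,2)$ case have been put in bijection with matchings \cite{IP}. To our knowledge, however, no graphs have been given for the sequence $x_n$ in any wild case.

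\begin{Def}
Let $G$ be a graph with weights on its edges. A \emph{perfect matching} is a set of edges covering each vertex exactly once, and its weight is the product of the weights of these edges. We write $M(G)$ for the sum of the weights of all perfect matchings. Monomials are always understood to have coefficient $1$.
\end{Def}

Any polynomial with nonnegative integer coefficients equals $M(G)$ for some planar $G$, since one may use a parallel edge for each term. A useful answer should therefore be a small graph that can be built without knowing the polynomial. Our main result gives such a graph, of optimal size up to an absolute constant.

\begin{Thm}\label{main}
Let $b,c\ge1$, let $x_n\notin\{x_1,x_2\}$ have denominator $x_1^{d_1}x_2^{d_2}$ in lowest terms, and put $d=d_1+d_2$. There is an explicit planar graph $G_n$ with fewer than $19d$ edges, weighted by Laurent monomials in $x_1,x_2$, such that
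\[ x_n=\mu_n\,M(G_n) \]
for a Laurent monomial $\mu_n$. Any graph, planar or not, for which such a formula holds has at least $d/2$ edges.
\end{Thm}

The graphs of \cite{MP} use only the weights $1,x_1,x_2$, so that each coefficient counts the matchings with given numbers of $x_1$-edges and $x_2$-edges. This can be arranged in the wild cases too.

\begin{Thm}\label{small}
Let $bc>4$ and $n\ne1,2$. There are explicit graphs $G'_n$ and $G''_n$, with all weights in $\{1,x_1,x_2\}$, such that:
\begin{enumerate}
\item[(a)] $G'_n$ is planar, has $O(d\log d)$ edges, and $M(G'_n)/x_n$ is a monomial;
\item[(b)] $G''_n$ is planar and bipartite, has $d^{O(1)}$ edges, and $x_n=M(G''_n)/x_1^{d_1}x_2^{d_2}$.
\end{enumerate}
The implied constants depend only on $b$ and $c$.
\end{Thm}

The proof has two halves. The algebraic half builds $x_n$ from $d$ binomials by repeatedly multiplying two pieces and subtracting a correction. In rank two this is essentially known. The pieces follow the recursive structure of the Dyck paths in \cite{LS1,R1,R2}, for $b=c$ they correspond to the truncated preprojective modules of \cite{RW}, and similar manipulations appear in \cite{BR} and \cite{MP}. We give a self-contained treatment, which extends to higher rank. The other half is the main new point. It is a planar gluing operation which performs the subtraction with positive weights and uses each piece only once.

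In Section 2 we describe the gluing. In Section 3 we define the graphs for the $(b,c)$ case and deduce Theorems \ref{main} and \ref{small} from one algebraic statement. That statement is proved in Section 4, in arbitrary rank. Section 5 says what remains open.

\section{Marked words and their graphs}

Let $I$ be a set of letters, with an indeterminate $y_i$ for each $i\in I$.

\begin{Def}
A \emph{marked word} is either a letter or a triple $w=(w',w'';s')$, where $w'$ and $w''$ are marked words (the \emph{left} and \emph{right factors}) and $s'$ is a tail of $w'$ (the \emph{marked tail}). The \emph{tails} of $w$ are $w$ itself and, if $w$ is not a letter, the tails of $w''$. The \emph{subwords} of $w$ are $w$ itself and the subwords of its factors, counted by position.
\end{Def}

Reading the letters of $w'$ and then those of $w''$ turns $w$ into an ordinary word. We write $|w|$ for its length and $y^w$ for the product of $y_i$ over its letters. Its last letter is its shortest tail. Define polynomials $F(w)$, and $A(w,s)$ for each tail $s$ of $w$, by
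\begin{equation}\label{FA}
\begin{aligned}
F(i)&=1+y_i, &\quad F(w)&=F(w')F(w'')-A(w',s'),\\
A(w,w)&=y^w, & A(w,s)&=F(w')A(w'',s)\quad(s\ne w).
\end{aligned}
\end{equation}
Thus $A(w,s)=y^s\prod F(u)$, where $u$ runs over the left factors passed on the way from $w$ down to $s$.

\begin{Thm}\label{wordthm}
For every marked word $w$ there is a planar graph $G(w)$ with at most $19|w|-13$ edges, weighted by monomials in the $y_i$, such that $M(G(w))=F(w)$.
\end{Thm}

E.g., $w=(1,2;1)$ has $F(w)=(1+y_1)(1+y_2)-y_1=1+y_2+y_1y_2$, so its graph has three perfect matchings.

\subsection{Recurrences without subtraction}

For a tail $s$ of $w$, put
\[ B(w,s)=F(w)-1-A(w,s),\qquad C(w,s)=A(w,s)-y^w. \]

\begin{Lem}\label{ABC}
Let $w=(w',w'';s')$ and let $s$ be a tail of $w''$. Use no prime, one prime and two primes for the quantities attached to $(w,s)$, $(w',s')$ and $(w'',s)$. Then
\begin{align*}
A&=(1+A'+B')A'',\\
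B&=(1+A'+B')B''+B',\\
C&=(1+B'+C')A''+y^{w'}C''.
\end{align*}
\end{Lem}

\begin{proof}
We have $F'=1+A'+B'$, which gives the first formula. For the second,
\[ B=F'F''-A'-1-F'A''=F'(1+B'')-A'-1=F'B''+B'. \]
For the third, $C=(F'-y^{w'})A''+y^{w'}(A''-y^{w''})$, and $F'-y^{w'}=1+B'+C'$.
\end{proof}

\subsection{Construction of the graphs}

We store $A$, $B$ and $C$ in a single graph, a matchgate in the sense of Valiant \cite{V2}.

\begin{Def}
Let $s$ be a tail of $w$ and let $g$ be a Laurent monomial. A \emph{gadget} for $(w,s,g)$ is a weighted graph $\Gamma$ drawn in a disk, with three vertices $L,R,Z$ (the \emph{terminals}) on the boundary, such that
\begin{align*}
M(\Gamma)&=1, & M(\Gamma-L-R)&=A(w,s),\\
M(\Gamma-L-Z)&=B(w,s), & M(\Gamma-R-Z)&=g\,C(w,s).
\end{align*}
\end{Def}

A gadget has an even number of vertices. After a reflection if necessary, it can be drawn in any triangle with its terminals at prescribed corners. We build gadgets by three rules. Edges have weight $1$ unless we say otherwise.

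\smallskip\noindent
\emph{Letter rule} ($w=s=i$). Take a path $L,P,P',R$ whose middle edge has weight $y_i$, and a separate edge $ZQ$.

\smallskip\noindent
\emph{Join rule} ($s\neq w$). Take gadgets $\Gamma'$ for $(w',s',g)$ and $\Gamma''$ for $(w'',s,gy^{w'})$, with terminals $L',R',Z'$ and $L'',R'',Z''$. Add vertices $L,P,Q,Z$, the eight edges
\[ LP,\quad PL',\quad PL'',\quad R'L'',\quad Z'L'',\quad QZ',\quad QZ'',\quad QZ, \]
and two edges $L'L''$ and $QL''$ of weight $g$. Put $R=R''$.

\smallskip\noindent
\emph{Box rule} ($s=w$, not a letter). Let $\ell$ be the last letter of $w$, and take a gadget $\Gamma^\circ$ for $(w,\ell,1)$. Add a path $L,P,P',R$ whose middle edge has weight $y^w$, and edges $PL^\circ$ and $PR^\circ$. Put $Z=Z^\circ$.

\begin{center}
\begin{tikzpicture}[scale=.8,every node/.style={font=\small}]
\fill[gray!25] (0,1)--(2,0)--(0,-1)--cycle;
\fill[gray!25] (4,0)--(6,1)--(6,-1)--cycle;
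\draw (0.5,2.5)--(2,2)--(0,1) (2,2)--(4,0)--(2,0) (0,-1)--(4,0)
      (0,-1)--(4,-2)--(6,-1) (4,-2)--(4,-2.8);
\draw[very thick] (0,1)--(4,0)--(4,-2);
\foreach \p in {(0,1),(2,0),(0,-1),(4,0),(6,1),(6,-1),(2,2),(0.5,2.5),(4,-2),(4,-2.8)}
  \fill \p circle (2.2pt);
\node[left] at (0,1) {$L'$}; \node[left] at (0,-1) {$Z'$};
\node at (1.9,-.28) {$R'$}; \node at (4.2,.5) {$L''$};
\node[above] at (6,1) {$R=R''$}; \node[right] at (6,-1) {$Z''$};
\node[above] at (2,2) {$P$}; \node[left] at (0.5,2.5) {$L$};
\node at (4.4,-2.2) {$Q$}; \node[right] at (4,-2.8) {$Z$};
\node at (.6,0) {$\Gamma'$}; \node at (5.4,0) {$\Gamma''$};
\node at (1.9,.8) {$g$}; \node at (4.25,-1.1) {$g$};
\fill[gray!25] (9,.5)--(12,.5)--(10.5,-1.5)--cycle;
\draw (9,2)--(13.3,2) (9,.5)--(10.5,2)--(12,.5);
\draw[very thick] (10.5,2)--(12,2);
\foreach \p in {(9,.5),(12,.5),(10.5,-1.5),(9,2),(10.5,2),(12,2),(13.3,2)}
  \fill \p circle (2.2pt);
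\node[above] at (9,2) {$L$}; \node[above] at (10.4,2) {$P$};
\node[above] at (12.1,2) {$P'$}; \node[above] at (13.3,2) {$R$};
\node[above] at (11.25,2) {$y^w$};
\node[left] at (9,.5) {$L^\circ$}; \node[right] at (12,.5) {$R^\circ$};
\node[below] at (10.5,-1.5) {$Z=Z^\circ$}; \node at (10.5,-.2) {$\Gamma^\circ$};
\end{tikzpicture}\\
The join rule (left) and the box rule (right).
\end{center}

\begin{Prop}\label{gadget}
Each rule produces a gadget for $(w,s,g)$.
\end{Prop}

\begin{proof}
The pictures show that the graphs are planar, with $L,R,Z$ on the outer face. The letter rule is correct because $B(i,i)=C(i,i)=0$.

Consider the join rule. In a perfect matching of $\Gamma$ with some terminals deleted, call a terminal of $\Gamma'$ or $\Gamma''$ \emph{exposed} if it is deleted or is matched by a new edge. By parity, each of $\Gamma'$ and $\Gamma''$ has zero or two exposed terminals. There are four cases.

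\emph{Nothing is deleted.} The edges $LP$ and $QZ$ are forced. The new edges still available all meet $L''$, so at most one is used, and by parity none is. The total is $1$.

\emph{$L$ and $R$ are deleted.} The edge $QZ$ is forced, so $Z''$ is not exposed. Hence $L''$ is exposed and $\Gamma''$ contributes $A''$. If $PL''$ is used, then $\Gamma'$ contributes $1$. Otherwise $PL'$ is used together with $R'L''$ or $Z'L''$, and $\Gamma'$ contributes $A'$ or $B'$. The total is $(1+A'+B')A''$.

\emph{$L$ and $Z$ are deleted.} Now $R''$ is not exposed. If $\Gamma''$ has no exposed terminal, then $PL'$ and $QZ'$ are used, which gives $B'$. Otherwise $L''$ and $Z''$ are exposed, $QZ''$ is used, and $P$ and $L''$ are matched in one of the three ways of the previous case. The total is $B'+(1+A'+B')B''$.

\emph{$R$ and $Z$ are deleted.} The edge $LP$ is forced, and exactly one of $L'',Z''$ is exposed. If it is $Z''$, then $QZ''$ is used and $\Gamma'$ has no exposed terminal, which gives $gy^{w'}C''$. If it is $L''$, then $\Gamma''$ contributes $A''$, and the other new edges used are one of
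\[ \{QL''\},\qquad \{QZ',L'L''\},\qquad \{QZ',R'L''\}. \]
Together with $\Gamma'$ these contribute $g$, $gB'$ and $gC'$ respectively. The total is $g\bigl((1+B'+C')A''+y^{w'}C''\bigr)$.

By Lemma \ref{ABC}, all four totals are as required.

Now consider the box rule. If nothing is deleted, then $LP$ and $P'R$ are forced, and we get $1$. If $L,R$ are deleted, then $PP'$ is forced, and we get $y^w$. If $R,Z$ are deleted, then $L$ and $P'$ both need $P$, and we get $0=gC(w,w)$. If $L,Z$ are deleted, then $P'R$ is forced and $P$ is matched to $L^\circ$ or $R^\circ$. This gives
\[ B(w,\ell)+C(w,\ell)=F(w)-1-y^w=B(w,w). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{wordthm}]
Let $\ell$ be the last letter of $w$, and build a gadget for $(w,\ell,1)$ by the three rules. Obtain $G(w)$ by adding edges $LR$ and $LZ$ outside the disk. A perfect matching uses at most one of them, so
\[ M(G(w))=1+A(w,\ell)+B(w,\ell)=F(w). \]
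The construction applies the letter rule once to each letter. To each of the other $|w|-1$ subwords it applies the join rule once and the box rule at most once. Hence there are at most $4|w|+(10+5)(|w|-1)+2$ edges.
\end{proof}

\begin{Rem}
The join rule creates the triangle $PL'L''$, so $G(w)$ is in general not bipartite. The triangle lets $B'$ be collected in two ways: with $L'$ matched to $P$, for use in $A$ and $B$, or with $L'$ matched to $L''$, for use in $C$. This is what saves us from a crossing or a second copy of $\Gamma'$.
\end{Rem}

\begin{Rem}
Give every position of $w$ its own variable. By induction on \eqref{FA}, $F(w)$ then enumerates the sets $U$ of positions such that no subword $(u',u'';s')$ has both $s'\subseteq U$ and $u''\cap U=\emptyset$, while $A(w,s)$ enumerates those containing $s$. So the perfect matchings of $G(w)$ are in bijection with these sets. They are close relatives of the strong successor closed subsets of \cite{RW}.
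\end{Rem}

\section{The $(b,c)$ case}

We now use the letters $1$ and $2$, and set $y_1=x_2^b$ and $y_2=x_1^{-c}$.

\begin{Def}\label{words}
Define marked words $W_{t,k}$ with $k\le r_t$ as follows. For $t=3,4$, put
\begin{align*}
W_{3,0}&=2, & W_{3,k+1}&=(1,\,W_{3,k};\,1),\\
W_{4,1}&=W_{3,c-1}, & W_{4,k+1}&=(W_{3,c},\,W_{4,k};\,W_{3,1}).
\end{align*}
For $t\ge5$ we assume $bc\ge4$. Start with $W_{t,1}=W_{t-1,\,r_{t-1}-1}$ if $r_{t-1}\ge2$, and with $W_{t,2}=W_{t-2,\,r_t-2}$ if $r_{t-1}=1$. Continue by
\[ W_{t,k+1}=(W_{t-1,\,r_{t-1}},\,W_{t,k};\,W_{t-2,k}). \]
Finally, put $w_3=1$ and $w_n=W_{n-1,\,r_{n-1}}$ for $n\ge4$, and let $G_n=G(w_n)$.
\end{Def}

The table shows the underlying words in two wild cases. In each, $G_n$ has $x_n(1,1)$ perfect matchings.

\begin{center}
\begin{tabular}{c|lr|lr}
$n$ & $w_n$ for $(3,3)$ & $x_n(1,1)$ & $w_n$ for $(1,5)$ & $x_n(1,1)$\\ \hline
3 & $1$ & 2 & $1$ & 2\\
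4 & $1112$ & 9 & $111112$ & 33\\
5 & $(1112)^2\,112$ & 365 & $11112$ & 17\\
6 & $w_5^2\;1112\;112$ & 5403014 & $(11112)^3\,1112$ & 43026
\end{tabular}
\end{center}

\begin{Thm}\label{bc}
Let $n\ge3$, and assume $bc\geq 4$ or $n\le5$. If $w_n$ has $d_1$ letters $1$ and $d_2$ letters $2$, then
\[ x_n=x_1^{cd_2-d_1}x_2^{-d_2}\,F(w_n). \]
The denominator of $x_n$ is $x_1^{d_1}x_2^{d_2}$, and $x_n(1,1)\ge2^{(d_1+d_2)/2}$.
\end{Thm}

E.g., let $b=c=3$ and $v=1+y_1$. Then $F(W_{3,k})=1+y_2v^k$ and $A(W_{3,3},W_{3,1})=y_1y_2v^2$. Two applications of \eqref{FA} give
\[ F(W_{4,2})=1+2y_2v^2+y_2^2v^5,\qquad F(w_5)=1+3y_2v^2+3y_2^2v^5+y_2^3v^8, \]
and $x_1x_2^{-3}F(w_5)$ is indeed $x_5$. We postpone the proof of Theorem \ref{bc} to Section 4.

\begin{proof}[Proof of Theorem \ref{main}]
For $bc\ge4$, combine Theorems \ref{wordthm} and \ref{bc}, using \eqref{reverse} when $n\le0$. For $bc\le3$, periodicity shows that every non-initial term is among $x_{-2},x_{-1},x_0,x_3,x_4,x_5$, so the same argument applies. Conversely, suppose that $x_n=\mu M(G)$, where $\mu$ and all the weights are Laurent monomials and $G$ has $E$ edges. Then $G$ has $x_n(1,1)$ perfect matchings, so $2^E\ge x_n(1,1)\ge2^{d/2}$.
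\end{proof}

\begin{Rem}
Since $y_1,y_2$ are the variables $\hat y_1,\hat y_2$ of \cite{FZ4}, the polynomial $M(G_n)$ in Theorem \ref{bc} is the $F$-polynomial of $x_n$. By Kasteleyn's theorem \cite{K}, it is the Pfaffian of a matrix with $O(d)$ nonzero entries, each a monomial up to sign.
\end{Rem}

\subsection{Graphs with weights $1$, $x_1$ and $x_2$}\label{sub}

\begin{proof}[Proof of Theorem \ref{small}]
By \eqref{reverse} we may assume $n\ge3$. For $bc>4$, the degree $d$ grows exponentially with $n$ (see the formulas for denominator vectors in \cite[\S1]{LLZ}), so $n=O(\log d)$ for $d\geq2$.

Each subword of $w_n$ other than a letter is created in Definition \ref{words} as a triple $W_{t,k}$ with $t<n$. Passing to its right factor lowers $k$ or $t$, and passing to its left factor lowers $t$. A descending chain of subwords therefore has $O(n)$ steps, at most $n$ of which go to left factors. In particular,
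\begin{equation}\label{total}
\sum_{u\text{ a subword of }w_n}|u|=O(nd).
\end{equation}

(a) Let $h$ be a Laurent monomial. Given a gadget for $(w,s,g)$, attach a path $T,T_1,T_2$ at each terminal $T$, and make $T_2$ the new terminal. Give $TT_1$ the weight $h^{-1}$ if $T=L$, and the weight $h$ otherwise. The result is a gadget for $(w,s,gh^2)$.

We can thus run the construction with $g\in\{1,y_1,y_2,y_1y_2\}$ throughout. In the join rule, write $gy^{w'}=g''h^2$ with $g''$ in this set, build a gadget for $(w'',s,g'')$, and attach the three paths. Each subword $u$ now contributes $O(1)$ edges, whose weights have exponents of size $O(|u|)$.

Write the weight of an edge as $\alpha/\beta$, with $\alpha,\beta$ coprime monomials in $x_1,x_2$. Replace the edge by a path of length $2\max(\deg\alpha,\deg\beta)+1$ with weights in $\{1,x_1,x_2\}$, so that its odd-numbered edges have product $\alpha$ and its even-numbered edges have product $\beta$. This multiplies $M$ by $\beta$ and preserves planarity. Doing so for every edge gives $G'_n$, which has $O(nd)$ edges by \eqref{total}.

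(b) Put $D(w)=B(w,w)=F(w)-1-y^w$, which vanishes for letters. In the notation of Lemma \ref{ABC}, formula \eqref{FA} gives $D=F'D''+B'+(1+D')y^{w''}$. If $w$ has $k$ letters $1$ and $l$ letters $2$, put $\alpha(w)=x_2^{bk}$ and $\beta(w)=x_1^{cl}$, and let a bar denote multiplication by $\beta(w)$. Since $\beta(w)y^w=\alpha(w)$, we get
\begin{align*}
\bar B&=(\alpha'+\beta'+\bar D')\bar B''+\beta''\bar B',\\
\bar D&=(\alpha'+\beta'+\bar D')\bar D''+\beta''\bar B'+(\beta'+\bar D')\alpha''.
\end{align*}
By Theorem \ref{bc}, the numerator of $x_n$ is $\alpha+\beta+\bar D$ evaluated at $w_n$. Each recurrence calls on $w'$ at most three times and on $w''$ once. Unfolding them and dropping zero terms, we express the numerator by sums and products of $1,x_1,x_2$. By \eqref{total}, this expression has length $O(3^nnd)=d^{O(1)}$.

The last step is standard (cf.\ \cite{V1}). Read products as series connections and sums as parallel connections. This gives a plane network, directed from left to right, whose source-to-sink paths have the numerator as total weight. Split each internal node into an edge of weight $1$, with the incoming arcs at one end and the outgoing arcs at the other. The resulting graph $G''_n$ is planar and bipartite. Since the network is acyclic, its perfect matchings correspond to the paths, with the same weights.
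\end{proof}

\section{The higher rank case}

Let $I=I_1\sqcup I_2$ be a finite set. For each $i\in I$, let $N_i$ be a nonempty finite multiset of elements of the other part, with $j\in N_i$ if and only if $i\in N_j$. We write $S+j$ and $S-j$ for adding and removing one copy of $j$. For $i\in I_e$ and $t\equiv e\pmod 2$, define $x_{i,t}$ by $x_{i,e}=x_i$ and
\begin{equation}\label{belt}
x_{i,t+1}x_{i,t-1}=1+x_{N_i,t}.
\end{equation}
Here $x_{S,t}=\prod_{k\in S}x_{k,t}$, and likewise $x_S=\prod_{k\in S}x_k$. When the matrix of multiplicities is symmetrizable, the $x_{i,t}$ are the cluster variables of the bipartite belt \cite{FZ4}.

Call $i$ a \emph{leaf} if $|N_i|=1$. Let $\|S\|$ be the size of $S$ when leaves are counted as $\frac12$ and other elements as $1$. Our hypothesis is
\begin{equation}\tag{H}
\text{no two leaves are neighbors, and $\|N_i\|\ge2$ whenever $i$ is not a leaf.}
\end{equation}
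It holds, for instance, whenever there are no leaves. For a letter $i$, put
\[ (y_i,\mu(i))=\begin{cases}(x_{N_i},\ 1/x_i)&\text{if }i\in I_1,\\ (1/x_{N_i},\ x_{N_i}/x_i)&\text{if }i\in I_2.\end{cases} \]
For a marked word $w$, let $\mu(w)$ be the product of $\mu(i)$ over its letters, and put $\lambda(w)=\mu(w)y^w$ and $X(w)=\mu(w)F(w)$.

\begin{Thm}\label{higher}
Let $t\ge3$, and assume {\rm(H)} or $t\le5$. There is an explicit marked word $w$ with $x_{i,t}=X(w)$. The denominator of $x_{i,t}$ is the product of $x_k$ over the letters $k$ of $w$, and the sum of its coefficients is at least $2^{|w|/2}$. Consequently $x_{i,t}=\mu(w)M(G(w))$ for a planar graph $G(w)$ with fewer than $19d$ edges, where $d$ is the degree of the denominator.
\end{Thm}

The variables with $t\le0$ are covered by exchanging $I_1$ and $I_2$. To recover the $(b,c)$ case, let $I_1=\{1\}$ and $I_2=\{2\}$, with $N_1$ consisting of $b$ copies of $2$ and $N_2$ of $c$ copies of $1$. Then (H) says exactly that $bc\ge4$, and the word constructed below for the triple $(t,i,S)$ is $W_{t,|S|}$. So Theorem \ref{bc} is a special case.

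\subsection{Interpolating between cluster variables}

Define Laurent monomials $q_{i,t}$ by dropping the $1$ from \eqref{belt}, so that $q_{i,e}=x_i$ and $q_{i,t+1}q_{i,t-1}=q_{N_i,t}$. When $x_{i,t-1}$ is defined and $S\subseteq N_i$, put
\[ z_t(i,S)=\frac{x_{S,t}+x_{N_i-S,\,t-2}}{x_{i,t-1}},\qquad \pi_t(i,S)=\frac{q_{S,t}}{q_{i,t-1}}. \]

\begin{Lem}\label{ident}
We have
\begin{align}
z_t(i,N_i)&=x_{i,t+1}, \label{za}\\
z_t(i,\{j\})&=z_{t-1}(j,N_j-i) &&(j\in N_i),\label{zb}\\
z_t(i,\{l,l'\})&=z_{t-2}(i,N_i-l-l') &&(\{l,l'\}\subseteq N_i\text{ leaves}),\label{zc}
\end{align}
and the same identities hold with $\pi,q$ in place of $z,x$. Moreover, for $j\in N_i-S$,
\begin{equation}\label{zd}
z_t(i,S+j)=x_{j,t}\,z_t(i,S)-x_{N_j-i,\,t-1}\,x_{N_i-S-j,\,t-2}.
\end{equation}
\end{Lem}

\begin{proof}
Identity \eqref{za} is \eqref{belt}. Both sides of \eqref{zb} equal
\[ (1+x_{N_j,t-1}+x_{N_i,t-2})/(x_{i,t-1}x_{j,t-2}), \]
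by \eqref{belt} applied to $x_{j,t}$ on the left and to $x_{i,t-3}$ on the right. To get \eqref{zd}, expand $x_{j,t}z_t(i,S)$ and use $x_{j,t}x_{j,t-2}=1+x_{i,t-1}x_{N_j-i,t-1}$.

For \eqref{zc}, put $V=x_{N_i-l-l',t-2}$. By \eqref{zb}, $z_t(i,\{l'\})=z_{t-1}(l',\emptyset)=x_{l',t-4}$. So by \eqref{zd} the left side of \eqref{zc} is $x_{l,t}x_{l',t-4}-V$. By \eqref{za} and \eqref{zb},
\[ x_{l,t}=z_{t-2}(i,N_i-l)=(Vx_{l',t-2}+x_{l,t-4})/x_{i,t-3}. \]
Multiplying by $x_{l',t-4}$ and using $x_{l',t-2}x_{l',t-4}=1+x_{i,t-3}$, we obtain $x_{l,t}x_{l',t-4}=V+z_{t-2}(i,N_i-l-l')$, as needed.

For $\pi$, the first two identities are the recurrence for $q$. In the third, both sides equal $q_{i,t-1}/(q_{l,t-2}q_{l',t-2})$.
\end{proof}

\subsection{Construction of the words}

Say that $w$ \emph{represents} the triple $(t,i,S)$ if
\[ X(w)=z_t(i,S),\qquad \lambda(w)=\pi_t(i,S),\qquad \mu(w)=1/\pi_{t-2}(i,S). \]
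Say that $w$ represents $x_{j,t}$ if it represents $(t-1,j,N_j)$, that is, if $X(w)=x_{j,t}$, $\lambda(w)=q_{j,t}$ and $\mu(w)=1/q_{j,t-2}$. By Lemma \ref{ident}, the triples on the two sides of \eqref{zb} are represented by the same words, and so are those in \eqref{zc}. Directly from the definitions, a letter $j\in I_1$ represents $x_{j,3}$, and a letter $i\in I_2$ represents $(3,i,\emptyset)$.

Call $(t,i,S)$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item $t=3$;
\item $t=4$ and $S\ne\emptyset$;
\item $t\ge5$, (H) holds, $i$ is not a leaf, and $\|S\|\ge1$.
\end{itemize}

\begin{Prop}\label{build}
Let $(t,i,S)$ be admissible.
\begin{enumerate}
\item[(i)] If $w$ represents $(t,i,S)$ and $j\in N_i-S$, then there are a word $u$ representing $x_{j,t}$ and a tail $s$ of $u$ such that $(u,w;s)$ represents $(t,i,S+j)$.
\item[(ii)] Some word represents $(t,i,S)$.
\end{enumerate}
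\end{Prop}

\begin{proof}
We use induction on $t$, proving (i) before (ii) for each $t$. By repeating (i) we can \emph{extend} $w$ to a word representing $(t,i,S')$, for any $S\subseteq S'\subseteq N_i$. The extended word has $w$ as a tail, and the left factors passed on the way down to $w$ represent the $x_{k,t}$ with $k\in S'-S$.

(i) Suppose that $u$ represents $x_{j,t}$ and has a tail $s$. Since $\lambda$ and $\mu$ are multiplicative, they take the required values on $(u,w;s)$. By \eqref{FA},
\[ X\bigl((u,w;s)\bigr)=x_{j,t}\,z_t(i,S)-\lambda(s)\mu(w)\,\Pi, \]
where $\Pi$ is the product of $X$ over the left factors passed from $u$ down to $s$. By \eqref{zd}, it suffices to choose $u$ and $s$ so that
\begin{equation}\label{goal}
\lambda(s)\mu(w)\,\Pi=x_{N_j-i,\,t-1}\,x_{N_i-S-j,\,t-2}.
\end{equation}

If $t=3$, let $u=s$ be the letter $j$. Then $\Pi=1$, $\lambda(s)=x_{N_j}/x_j$ and $\mu(w)=x_{N_i}/(x_ix_S)$, so \eqref{goal} holds.

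If $t=4$, let $s$ represent $(3,j,\{i\})$, and extend it to a word $u$ representing $(3,j,N_j)$. Then $\Pi=x_{N_j-i,3}$, $\lambda(s)=x_{N_i}/(x_ix_j)$ and $\mu(w)=x_i/x_S$, so \eqref{goal} holds.

If $t\ge5$, then $(t-2,i,S)$ is admissible. Let $s$ represent it, so that $\lambda(s)\mu(w)=1$. Extend $s$ to a word representing $(t-2,i,N_i-j)$. By \eqref{zb} this word also represents $(t-1,j,\{i\})$. If $j$ is a leaf, take it as $u$. Otherwise $(t-1,j,\{i\})$ is admissible, because $i$ is not a leaf, and we extend further to a word $u$ representing $(t-1,j,N_j)$. In both cases $\Pi=x_{N_i-S-j,t-2}\,x_{N_j-i,t-1}$, which gives \eqref{goal}.

(ii) By (i) we may assume that $S$ is minimal. If $t=3$, then $S=\emptyset$ and we use the letter $i$. If $t=4$, then $S=\{j\}$ and we use \eqref{zb}. If $t\ge5$, then either $S=\{j\}$ with $j$ not a leaf, or $S$ consists of two leaves $l,l'$. By (H) we have $\|N_j-i\|\ge1$ in the first case and $\|N_i-l-l'\|\ge1$ in the second. So \eqref{zb} or \eqref{zc} reduces us to an admissible triple with smaller $t$.
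\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
For $t=3$ we use a letter. For $t\geq4$, the triple $(t-1,i,N_i)$ is admissible unless $i$ is a leaf and $t\ge6$. In that case let $N_i=\{j\}$. By \eqref{zb} we may use $(t-2,j,N_j-i)$, which is admissible by (H). Thus Proposition \ref{build} gives a word $w$ with $X(w)=x_{i,t}$.

We note two features of the words constructed. First, every right factor ends in a letter of $I_2$. Second, no marked tail is a single letter $k\in I_2$. This is clear in the steps with $t=3,4$. In the steps with $t\ge5$ it follows from $\lambda(s)\mu(w)=1$, since $\lambda(k)=1/x_k$ and $\mu(w)$ never contains a positive power of $x_k$. A word that is not a letter contains its own marked tail, so by induction every marked tail contains a letter of $I_1$.

Let $\nu(w)$ be $X(w)$ times the product of $x_k$ over the letters $k$ of $w$. Then $\nu(k)=1+x_{N_k}$ for a letter, and by \eqref{FA},
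\[ \nu(w)=\nu(w')\nu(w'')-\prod_u\nu(u)\prod_{k\text{ in }s',\ k\in I_1}x_{N_k}\prod_{k\text{ in }w'',\ k\in I_2}x_{N_k}, \]
where $u$ runs over the left factors passed from $w'$ down to $s'$. So $\nu(w)$ is a polynomial, and its coefficients are nonnegative by Theorem \ref{wordthm}. By the two features above, the subtracted term vanishes if we set all the variables of $I_1$ to zero, or all those of $I_2$. Under these two specializations, $\nu(w)$ becomes $\prod(1+x_{N_k})$, taken over the letters $k$ of $w$ lying in $I_1$ or in $I_2$ respectively.

Hence $\nu(w)$ has constant term $1$, so the denominator is as stated. One of the two products has at least $|w|/2$ factors, so the coefficients sum to at least $2^{|w|/2}$. The last assertion is Theorem \ref{wordthm}.
\end{proof}

\section{Comments and open problems}

For $bc>4$ we have not found a single family of graphs with every good feature of the affine graphs. The graphs $G_n$ have linear size, but they are not bipartite and their weights are arbitrary monomials. The graphs $G'_n$ have the weights $1,x_1,x_2$ at the cost of a logarithmic factor, and $G''_n$ is also bipartite at a polynomial cost. Are there planar bipartite graphs of size $O(d)$ with weights $1,x_1,x_2$? Our graphs do not reduce to those of \cite{MP} when $bc=4$.

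Musiker and Propp also ask for graphs for the remaining elements of the canonical basis \cite{SZ} in the affine cases. These elements are $\zeta_n=T_n\bigl((\alpha+\beta+D)/\sqrt{\alpha\beta}\bigr)$, where $T_n(v+v^{-1})=v^n+v^{-n}$, and $(\alpha,\beta,D)$ is $(x_2^2,x_1^2,1)$ in the $(2,2)$ case and $(x_2^2,x_1^4,1+2x_2)$ in the $(1,4)$ case. This question has a short answer. The matrix
\[ \begin{pmatrix}1&0\\ D&1\end{pmatrix}\begin{pmatrix}\alpha&1\\0&\beta\end{pmatrix} \]
has trace $\alpha+\beta+D$ and determinant $\alpha\beta$, so the numerator of $\zeta_n$ is the trace of its $n$th power. Each diagonal entry of that power is the path sum of a plane network with two tracks and $O(n)$ arcs. Placing the two networks in parallel and splitting nodes as in Subsection \ref{sub} gives a planar bipartite graph of size $O(n)$. (For $(2,2)$, compare the band graphs of \cite{MSW2}.) In the wild cases, disjoint unions of our graphs account for all cluster monomials, but we do not know whether every greedy element has a planar graph of linear size.

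Finally, Theorem \ref{higher} leaves out initial seeds that are not bipartite, cluster variables outside the belt, and diagrams that fail (H), such as those of type $E$. It would be interesting to know whether a more general gluing rule can reach them.

\end{document}
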